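\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\hdet}{hdet}
\DeclareMathOperator{\diag}{diag}

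\title{Degenerations and heights of quantum polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{superpotential algebra, Artin--Schelter regular, moduli space, geometric invariant theory, determinant of a complex}

\begin{document}

\begin{abstract}
We study families of Koszul Artin--Schelter regular algebras with Hilbert series $(1-t)^{-d}$, for every $d$ and without a noetherian or domain hypothesis. If two such families over a discrete valuation ring are generically twists of each other, then the product of the determinants of the twisting maps is a unit. Consequently, a stable algebra is the only regular limit of any family converging to it, and a regular limit of twists of a polynomial ring or of a Sklyanin algebra is again such a twist. For families over a projective curve, we prove a gap theorem for the growth of the section ring and relate this growth to the height of the superpotential. Finally, the height line bundle is torsion on every family that is generically finite over its center. Semistable algebras of this kind therefore have quasi-affine parameter spaces.
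\end{abstract}

\maketitle

\section{Introduction}

A Koszul Artin--Schelter (AS) regular algebra is encoded by one tensor, its twisted superpotential \cite{DV,BSW}. In this paper, a \emph{quantum polynomial ring} is such an algebra with Hilbert series $(1-t)^{-d}$. Huang, Nguyen, Vashaw, Veerapen and Wang \cite{HNVVW} showed that these are exactly the $2$-cocycle twists of the polynomial ring, and that their isomorphism classes correspond to cleft Galois objects over Manin's quantum group. This identifies the points of the moduli problem. To use it for classification, one also needs to know how the points fit together. Which algebras are limits of others, how many limits can one family have, and when can a family be complete?

For $d=3$, such questions can be approached through the classification of Artin, Schelter, Tate and Van den Bergh \cite{AS,ATV}. Abdelgadir, Okawa and Ueda \cite{AOU} studied the corresponding quotient of the space of superpotentials by geometric invariant theory (GIT). For $d=4$, many components have been found by computer \cite{BILN,Ing}. In higher dimension there is no classification. Nor does GIT answer the questions by itself, since a regular algebra is not known to have a semistable superpotential. A family with a stable limit could, a priori, have a second limit that is regular but unstable.

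We obtain answers for all $d$ from one observation. The Koszul complex expresses the determinant of each graded piece of a family in terms of the determinants of its $d$ syzygy bundles. For arbitrary values of these, the resulting formula grows like $n^{2d-1}$. In the situations below, the actual growth is at most $n^d$, and this forces $d-1$ linear relations.

The paper is organized as follows. Section~\ref{sec:prelim} collects background on superpotentials, twists, families and semistability. Section~\ref{sec:main} contains the main results. The first compares two limits of one family. We call a superpotential \emph{regular} if it defines a quantum polynomial ring.

\begin{introthm}[Theorem~\ref{thm:unit} and Corollaries~\ref{cor:limits}, \ref{cor:rigid}]\label{A}
Let $f$ and $f'$ be families of regular superpotentials over a discrete valuation ring $\cO$ with fraction field $K$. If
\[
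f'=(g_1\otimes\cdots\otimes g_d)f\qquad\text{with } g_1,\dots,g_d\in\GL_d(K),
\]
then $\det(g_1)\cdots\det(g_d)$ is a unit of $\cO$. For $\cO=\kk[[\pi]]$, this has the following consequences.
\begin{enumerate}
\item If one special fiber is semistable, then so is the other, and they define the same point of the GIT quotient. If one is stable, then they are equivalent.
\item Let $A$ be a quantum polynomial ring whose graded automorphisms act irreducibly on $A_1$. Every regular limit of algebras isomorphic to $A$ is isomorphic to $A$, and every regular limit of Zhang twists of $A$ is a Zhang twist of $A$.
\end{enumerate}
\end{introthm}

For the polynomial ring, part (2) is a noncommutative counterpart of the nondeformability of projective space \cite{Siu}.

A family over a variety is given by a vector bundle $\cV$ of generators and a line subbundle $\cF\subset\cV^{\otimes d}$ of superpotentials. The invariants of the superpotential are sections of powers of the \emph{height bundle} $\cH=\det\cV\otimes\cF^{-1}$. Our second result detects $\cH$ in the growth of a ring.

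\begin{introthm}[Theorem~\ref{thm:gap}]\label{B}
Let $\cA$ be a family of quantum polynomial rings of dimension $d$ over a smooth projective curve $C$, and let $\cL$ be a sufficiently ample line bundle. For large $n$, the dimension of $H^0(C,\cA_n\otimes\cL^n)$ is a polynomial in $n$ of degree $\gamma-1$, where
\[
\gamma\in\{d+1,\ d+3,\ d+5,\dots\}\qquad\text{and}\qquad\gamma\le2d.
\]
If $\gamma=d+1$, then $\deg\cH=0$. If $\gamma=d+3$, then $\deg\cH>0$. In particular, $\deg\cH\ge0$ for every family with $d\le4$.
\end{introthm}

The third result applies to families of orders, such as graded Clifford algebras.

\begin{introthm}[Theorem~\ref{thm:PI} and Corollary~\ref{cor:affine}]\label{C}
Let $\cA$ be a family of quantum polynomial rings over a normal variety $Y$, whose generic fiber is finite over its center. Then $\cH$ is torsion in $\Pic Y$. Consequently:
\begin{enumerate}
\item if $Y$ is complete and one closed fiber is stable, then all closed fibers are isomorphic;
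\item if all fibers are semistable and the map from $Y$ to the GIT quotient has finite fibers, then $Y$ is quasi-affine.
\end{enumerate}
\end{introthm}

In Section~\ref{sec:examples}, we give examples showing that the conclusions are sharp and that the hypotheses are needed. In particular, Theorem~\ref{A} fails for the AS-regular algebras of infinite Gelfand--Kirillov (GK) dimension allowed in \cite{HNVVW}.

These results fall short of the central open problems of the subject \cite{Rog}. We do not decide whether every Koszul AS-regular algebra of finite GK dimension has Hilbert series $(1-t)^{-d}$, or whether every quantum polynomial ring is noetherian. We also do not prove that every regular superpotential is semistable.

The method has commutative precedents. Determinants of complexes, and the polynomial expansion of the determinant of a graded piece, are due to Knudsen and Mumford \cite{KM}. Cornalba and Harris \cite{CH} related the degrees of such determinants to GIT stability. Comparing two limits through a height is familiar from K-stability \cite{WX,BX}. The passage from twists to sequences of linear maps is the $\mathbb Z$-algebra viewpoint of Bondal and Polishchuk \cite{BP}.

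\subsection*{Conventions}
The base field $\kk$ is algebraically closed, of any characteristic. Varieties are integral and separated. We fix $d\ge2$, and put $h_n=\binom{n+d-1}{d-1}$ for $n\ge0$ and $h_n=0$ for $n<0$. No algebra is assumed to be noetherian or a domain.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quantum polynomial rings and superpotentials}

Let $V$ be a $d$-dimensional vector space over a field, and let $\phi$ be the operator on $V^{\otimes d}$ that moves the last factor to the front. A tensor $f\in V^{\otimes d}$ is a \emph{twisted superpotential} if
\begin{equation}\label{eq:cyclic}
(P\otimes\id^{\otimes(d-1)})\phi(f)=f\qquad\text{for some }P\in\GL(V).
\end{equation}
Applying \eqref{eq:cyclic} $d$ times gives $P^{\otimes d}f=f$. For $0\le j\le d$, let $K_j=K_j(f)\subset V^{\otimes j}$ be the span of the contractions of $f$ with linear forms on its last $d-j$ factors. Put $A(f)=TV/(K_2)$. Since $P^{\otimes d}f=f$, the map $P$ preserves every $K_j$ and defines an automorphism of $A(f)$.

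\begin{defn}
A twisted superpotential $f$ is \emph{regular} if it has the following properties, where $A=A(f)$.
\begin{enumerate}
\item[(R1)] $\dim K_j=\binom dj$ for all $j$, and $K_j=\bigcap_{a+b=j-2}V^{\otimes a}\otimes K_2\otimes V^{\otimes b}$ for $j\ge2$.
\item[(R2)] For every $n\ge1$, the Koszul complex
\begin{equation}\label{eq:koszul}
0\to K_d\otimes A_{n-d}\to\cdots\to K_1\otimes A_{n-1}\to A_n\to0
\end{equation}
is exact.
\item[(R3)] For every $j$, the tensor $f\in K_j\otimes K_{d-j}$ is nondegenerate, that is, it defines an isomorphism $K_{d-j}^*\to K_j$.
\end{enumerate}
\end{defn}

The quantum polynomial rings of dimension $d$ are exactly the algebras $A(f)$ with $f$ regular, and the relations determine $f$ up to a scalar \cite{DV,BSW,MS}. Here (R1) and (R2) express that $A$ is Koszul with $\dim A_n=h_n$. Condition (R3) says that the quadratic dual is Frobenius, which for a Koszul algebra of finite global dimension is equivalent to the AS-Gorenstein condition \cite{Sm}.

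\subsection{Twists}

Two regular superpotentials define isomorphic graded algebras exactly when $f'=c\,g^{\otimes d}f$ for a nonzero scalar $c$ and some $g\in\GL(V)$. The next lemma describes what happens when the tensor factors are transformed independently.

\begin{lemma}\label{lem:twist}
Let $f$ and $f'=(g_1\otimes\cdots\otimes g_d)f$ be regular, with twisting maps $P$ and $P'$, where $g_i\in\GL(V)$. Define $g_i$ for all $i\in\mathbb Z$ by
\begin{equation}\label{eq:periodic}
g_i=P'g_{i+d}P^{-1},
\end{equation}
and put $g_{i,n}=g_{i+1}\otimes\cdots\otimes g_{i+n}$. Then, for every $i$:
\begin{enumerate}
\item $g_{i,d}f=f'$;
\item $g_{i,j}$ maps $K_j(f)$ onto $K_j(f')$, and $g_{i,n}$ induces an isomorphism $A(f)_n\to A(f')_n$;
\item the maps $g_{i,j}\otimes g_{i+j,n-j}$ form an isomorphism between the complexes \eqref{eq:koszul} of $f$ and $f'$.
\end{enumerate}
\end{lemma}

\begin{proof}
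Write $\rho=(P\otimes\id)\phi$ and $\rho'=(P'\otimes\id)\phi$. By \eqref{eq:periodic}, we have $\rho'g_{i,d}=g_{i-1,d}\,\rho$. Since $\rho f=f$ and $\rho'f'=f'$, statement (1) holds for $i$ if and only if it holds for $i-1$. It holds for $i=0$, and hence for all $i$.

Contracting (1) gives the assertion about $K_j$. In particular, every $g_{i,2}$ maps relations onto relations, which gives the assertion about $A(f)_n$. The differential of \eqref{eq:koszul} is induced by the identity of $V^{\otimes n}$, and all the maps in (3) are induced by $g_{i,n}$. This proves (3).
\end{proof}

Thus $(g_i)$ is an isomorphism of the associated $\mathbb Z$-algebras. Such isomorphisms correspond to twisting systems \cite{Zh96,Si}. So $A(f')$ is a Zhang twist of $A(f)$ exactly when $f$ and $f'$ lie in one orbit of $\GL(V)^d$.

\subsection{Families and the height bundle}

\begin{defn}
Let $Y$ be an integral noetherian scheme. A \emph{family} over $Y$ consists of a vector bundle $\cV$ of rank $d$ and a line subbundle $\cF\subset\cV^{\otimes d}$ whose fiber at every point of $Y$ is spanned by a regular superpotential. Its \emph{height bundle} is $\cH=\det\cV\otimes\cF^{-1}$.
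\end{defn}

Let $\cK_j$ be the image of the contraction map $\cF\otimes(\cV^\vee)^{\otimes(d-j)}\to\cV^{\otimes j}$, and put $\cA=T\cV/(\cK_2)$. We have $\cK_1=\cV$ and $\cK_d=\cF$. We also refer to $\cA$ as the family.

\begin{lemma}\label{lem:family}
For any family, the following hold.
\begin{enumerate}
\item The sheaves $\cK_j$ and $\cA_n$ are vector bundles of ranks $\binom dj$ and $h_n$, and $\cK_j$ is a subbundle of $\cV^{\otimes j}$.
\item The complex $\cK_\bullet\otimes\cA_{n-\bullet}$ is exact for $n\ge1$.
\item $\cK_j\cong\cK_{d-j}^\vee\otimes\cF$.
\item The twisting map $P$ of the generic fiber extends to an automorphism of $\cV$. It induces automorphisms of all $\cK_j$ and $\cA_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over a reduced scheme, a map of vector bundles with constant fiber rank has locally free cokernel, and its image commutes with restriction to fibers. Apply this first to the contraction maps, and then to the maps $\bigoplus\cV^{\otimes a}\otimes\cK_2\otimes\cV^{\otimes b}\to\cV^{\otimes n}$. This proves (1).

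The inclusions $\cK_{a+b}\subset\cK_a\otimes\cK_b$ hold generically, and hence everywhere. A bounded complex of vector bundles that is exact on every fiber is exact. So (2) and (3) follow from (R2) and (R3).

If $f$ is a local generator of $\cF$, then $f$ and $\phi(f)$ are sections of $\cV\otimes\cK_{d-1}$. By (R3), each defines an isomorphism $\cK_{d-1}^\vee\to\cV$. By \eqref{eq:cyclic}, $P$ is the composite of the first with the inverse of the second, so it is an automorphism of $\cV$. The rest of (4) follows from $P^{\otimes d}f=f$.
\end{proof}

Over a discrete valuation ring $\cO$, a family is a tensor $f\in(\cO^d)^{\otimes d}$ whose generic fiber and whose reduction $f_0$ are both regular. We call $f_0$ a \emph{regular limit} of the generic fiber.

\subsection{Semistability}\label{subsec:git}

Let $V=\kk^d$. We let $H$ denote either $\SL(V)$, acting diagonally on $V^{\otimes d}$, or $\SL(V)^d$. Two tensors are \emph{$H$-equivalent} if one is a nonzero scalar multiple of an $H$-translate of the other. For regular superpotentials, this means isomorphism of the algebras in the first case, and twist equivalence in the second.

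A nonzero tensor is \emph{semistable} if some homogeneous $H$-invariant polynomial of positive degree does not vanish on it. It is \emph{polystable} if its $H$-orbit is closed, and \emph{stable} if, in addition, its stabilizer is finite. Semistable lines map to the projective variety $M_H=\operatorname{Proj}\kk[V^{\otimes d}]^H$. We use three standard facts \cite{MFK,Ke}.
\begin{enumerate}
\item[(G1)] Each orbit closure contains exactly one closed orbit. Two tensors have the same invariants exactly when these closed orbits agree.
\item[(G2)] Every tensor has a limit in that closed orbit along some one-parameter subgroup of $H$.
\item[(G3)] If the stabilizer of the line $\kk f$ lies in no proper parabolic subgroup of $H$, then $f$ is polystable.
\end{enumerate}
For (G3), note that Kempf attaches a canonical proper parabolic subgroup to any tensor whose orbit is not closed. It does not change when the tensor is rescaled. It is therefore normalized by the stabilizer of the line, and so contains that stabilizer.

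\section{Determinants of families of quantum polynomial rings}\label{sec:main}

\subsection{A numerical lemma}

Taking determinants in the Koszul complex will give real numbers $\kappa_0,\dots,\kappa_d$ and $\alpha_0,\alpha_1,\dots$ such that $\kappa_0=\alpha_0=0$ and
\begin{equation}\label{eq:recursion}
\sum_{j=0}^d(-1)^j\left(\kappa_jh_{n-j}+\binom dj\alpha_{n-j}\right)=0\qquad\text{for all }n\ge1.
\end{equation}
Here $\alpha_n=0$ for $n<0$. Write $\alpha(t)=\sum_n\alpha_nt^n$.

\begin{lemma}\label{lem:numerical}
Assume \eqref{eq:recursion}.
\begin{enumerate}
\item If $\alpha_n=O(n^d)$, then $\kappa_j=\binom{d-1}{j-1}\kappa_1$ for $1\le j\le d$. In particular, $\kappa_d=\kappa_1$.
\item Suppose that $\kappa_j+\kappa_{d-j}=\binom dj\kappa_d$ for all $j$, and put
\[
\beta(t)=\alpha(t)-\frac{\kappa_d\,t}{(1-t)^{d+1}}.
\]
Then either $\beta=0$ and $\kappa_d=\kappa_1$, or $\beta$ has a pole at $t=1$ of order $\gamma\in\{d+3,d+5,\dots\}$ with $\gamma\le2d$. If $\gamma=d+3$, then
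\[
\beta(t)=(\kappa_1-\kappa_d)\,\frac{t(1+t)}{(1-t)^{d+3}}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta(t)=\sum_j(-1)^j\kappa_jt^j$. Then \eqref{eq:recursion} reads $\delta(t)(1-t)^{-d}+(1-t)^d\alpha(t)=0$, that is,
\begin{equation}\label{eq:alpha}
\alpha(t)=-\frac{\delta(t)}{(1-t)^{2d}}.
\end{equation}

(1): By \eqref{eq:alpha}, $\alpha_n$ is eventually a polynomial in $n$. The growth bound shows that the pole at $t=1$ has order at most $d+1$. So $(1-t)^{d-1}$ divides $\delta$. Also $\delta(0)=0$ and $\deg\delta\le d$. Hence $\delta=-\kappa_1t(1-t)^{d-1}$, and we compare coefficients.

(2): For a polynomial $u$ of degree at most $d$, write $u^*(t)=(-t)^du(1/t)$. The hypothesis says that $\delta+\delta^*=\kappa_d(1-t)^d$. For $u=t(1-t)^{d-1}$, we have $u+u^*=-(1-t)^d$. So $\varepsilon=\delta+\kappa_du$ satisfies
\[
\varepsilon^*=-\varepsilon,\qquad\varepsilon(0)=0,\qquad\varepsilon'(0)=\kappa_d-\kappa_1,\qquad\beta=-\frac{\varepsilon}{(1-t)^{2d}}.
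\]
If $\varepsilon=0$, we are in the first case. Otherwise, let $m$ be the order of vanishing of $\varepsilon$ at $t=1$. Comparing leading terms at $t=1$ in $\varepsilon^*=-\varepsilon$ gives $(-1)^{d+m}=-1$. If $m\ge d-1$, then $\varepsilon$ is a nonzero multiple of $u$, which is impossible because $u^*\ne-u$. Hence $m\in\{d-3,d-5,\dots\}$, and $\gamma=2d-m$ is as stated.

If $m=d-3$, write $\varepsilon=(1-t)^{d-3}q(t)$ with $\deg q\le3$. Then $q(0)=0$ and $q(t)=t^3q(1/t)$. Therefore $q=(\kappa_d-\kappa_1)(t+t^2)$.
\end{proof}

\subsection{Comparing two regular limits}

\begin{thm}\label{thm:unit}
Let $\cO$ be a discrete valuation ring with fraction field $K$. Let $f$ and $f'$ be families over $\cO$ such that $f'=(g_1\otimes\cdots\otimes g_d)f$ with $g_i\in\GL_d(K)$. Then
\[
\sum_{i=1}^d\val\det g_i=0.
\]
\end{thm}

\begin{proof}
Let $\pi$ be a uniformizer. Write $\cK_j,\cA_n$ and $\cK'_j,\cA'_n$ for the free $\cO$-modules attached to $f$ and $f'$. Extend the sequence $(g_i)$ as in Lemma~\ref{lem:twist}. We obtain isomorphisms
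\[
g_{i,j}\colon\cK_j\otimes K\to\cK'_j\otimes K\qquad\text{and}\qquad g_{i,n}\colon\cA_n\otimes K\to\cA'_n\otimes K.
\]
Let $\kappa_{i,j}$ and $\alpha_{i,n}$ be the valuations of their determinants, computed in $\cO$-bases.

By Lemma~\ref{lem:family}(4), the maps $P$ and $P'$ are automorphisms of the respective lattices. So \eqref{eq:periodic} shows that $\kappa_{i,j}$ and $\alpha_{i,n}$ depend only on $i$ modulo $d$. Put
\[
\kappa_j=\sum_{i\bmod d}\kappa_{i,j}\qquad\text{and}\qquad\alpha_n=\sum_{i\bmod d}\alpha_{i,n}.
\]

We first verify \eqref{eq:recursion}. A bounded exact complex of finitely generated free modules has a canonical trivialization of its determinant line. This trivialization is compatible with base change and with isomorphisms of complexes \cite{KM}. Both Koszul complexes are exact over $\cO$ by Lemma~\ref{lem:family}(2). Hence the isomorphism over $K$ in Lemma~\ref{lem:twist}(3) sends an $\cO$-generator of one determinant line to an $\cO$-generator of the other. Taking valuations gives
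\[
\sum_{j=0}^d(-1)^j\left(\kappa_{i,j}\,h_{n-j}+\binom dj\alpha_{i+j,\,n-j}\right)=0.
\]
Summing over $i$ modulo $d$ gives \eqref{eq:recursion}.

Next we bound $\alpha_n$. By \eqref{eq:periodic}, there is one integer $c\ge0$ such that $\pi^cg_i$ and $\pi^cg_i^{-1}$ have entries in $\cO$ for all $i\in\mathbb Z$. The modules $\cA_n$ and $\cA'_n$ are quotients of $(\cO^d)^{\otimes n}$. It follows that
\[
\pi^{cn}\cA'_n\subset g_{i,n}(\cA_n)\subset\pi^{-cn}\cA'_n.
\]
Thus $|\alpha_{i,n}|\le cnh_n$, and so $\alpha_n=O(n^d)$.

Lemma~\ref{lem:numerical}(1) now gives $\kappa_1=\kappa_d$. The map $g_{i,d}$ sends the generator $f$ of $\cK_d$ to the generator $f'$ of $\cK'_d$, so $\kappa_d=0$. Finally, $\kappa_1=\sum_{i=1}^d\val\det g_i$.
\end{proof}

In the next two corollaries, $H$ is either of the groups of Section~\ref{subsec:git}. Equivalence of generic fibers is understood over an algebraic closure of $\kk((\pi))$.

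\begin{cor}\label{cor:limits}
Let $f$ and $f'$ be families over $\kk[[\pi]]$ with $H$-equivalent generic fibers.
\begin{enumerate}
\item The tensor $f_0$ is semistable if and only if $f'_0$ is. In that case, they have the same image in $M_H$.
\item If $f_0$ is stable, then $f'_0$ is $H$-equivalent to $f_0$.
\item If $H=\SL(V)$ and $f_0$ is polystable, then $A(f'_0)$ has a multiplicative filtration, finite in each degree, with associated graded algebra $A(f_0)$. In particular, if $A(f_0)$ is noetherian or a domain, then so is $A(f'_0)$.
\end{enumerate}
\end{cor}

\begin{proof}
Pass to a finite extension $K$ of $\kk((\pi))$ over which
\begin{equation}\label{eq:us}
f'=u\cdot sf,\qquad u\in K^\times,\quad s=(s_1,\dots,s_d)\in H(K).
\end{equation}
The valuation ring of $K$ is discrete, with residue field $\kk$. Apply Theorem~\ref{thm:unit} to $(us_1,s_2,\dots,s_d)$. It shows that $u^d$, and hence $u$, is a unit. Let $u_0\in\kk^\times$ be its residue.

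For every invariant $F$ of degree $e$, we have $F(f')=u^eF(f)$. So $f'_0$ and $u_0f_0$ have the same invariants, which proves (1).

If $f_0$ is polystable, then (G1) shows that $u_0f_0$ lies in the closure of $Hf'_0$. An orbit in the boundary of $Hf'_0$ has dimension less than $\dim H$. This proves (2).

For (3), use (G2) to choose a one-parameter subgroup $\lambda$ of $\SL(V)$ such that $e=\lim_{t\to0}\lambda(t)f'_0$ lies in $Hu_0f_0$. Since $\dim K_2(e)=\dim K_2(f'_0)$, the subspace $K_2(e)$ is the limit of $\lambda(t)K_2(f'_0)$. In other words, it is the space of initial forms of $K_2(f'_0)$ for the weights of $\lambda$. For the filtration defined by these weights, we obtain a surjection $A(e)\to\operatorname{gr}A(f'_0)$. It is bijective because the Hilbert series agree. The last assertion follows by taking initial forms.
\end{proof}

\begin{cor}\label{cor:rigid}
Let $f\in V^{\otimes d}$ be regular and polystable for $H$. If the generic fiber of a family $f'$ over $\kk[[\pi]]$ is $H$-equivalent to $f$, then so is $f'_0$. This applies, for both choices of $H$, whenever the graded automorphisms of $A(f)$ act irreducibly on $V$.
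\end{cor}

\begin{proof}
Regard $f$ as a constant family, and write $f'=u\cdot sf$ as in \eqref{eq:us}. We have seen that $u$ is a unit. So $u^{-1}f'$ is an integral point of $V^{\otimes d}$ whose generic fiber lies in the closed subvariety $Hf$. Its reduction therefore lies in $Hf$.

For the last statement, rescale the automorphisms to have determinant one. They then lie in $H$ and fix the line $\kk f$. A proper parabolic subgroup of $H$ preserves a proper nonzero subspace in at least one tensor factor. So irreducibility and (G3) show that $f$ is polystable.
\end{proof}

Corollary~\ref{cor:rigid} applies to the polynomial ring. Over $\mathbb C$, it also applies to the Sklyanin algebras of all dimensions \cite{TVdB}, on whose generators a Heisenberg group acts irreducibly.

We record one more consequence. The homological determinant of a graded automorphism $g$ of $A(f)$ is given by $g^{\otimes d}f=\hdet(g)f$; see \cite{MS}.

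\begin{cor}\label{cor:hdet}
On the identity component of the group of graded automorphisms of a quantum polynomial ring, $\hdet$ equals the determinant on $V$.
\end{cor}

\begin{proof}
Otherwise, the character $\det/\hdet$ is nontrivial on a maximal torus, and hence on a one-parameter subgroup $\lambda$. Put $g=\lambda(\pi)$. Apply Theorem~\ref{thm:unit} to the constant families $f'=f$, with the maps $(\hdet(g)^{-1}g,g,\dots,g)$. It shows that $\det(g)/\hdet(g)$ is a unit of $\kk[[\pi]]$, which is a contradiction.
\end{proof}

\subsection{Families over a projective curve}

Let $(\cV,\cF)$ be a family over a smooth projective curve $C$ of genus $p$. Replacing it by $(\cV\otimes\cL,\cF\otimes\cL^d)$ replaces $\cA_n$ by $\cA_n\otimes\cL^n$ and leaves $\cH$ unchanged. For sufficiently ample $\cL$, we can therefore arrange that
\begin{equation}\label{eq:positive}
\text{$\cV$ is a quotient of a direct sum of line bundles of degree greater than $\max(0,2p-2)$.}
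\end{equation}

\begin{thm}\label{thm:gap}
Assume \eqref{eq:positive}, and let $B=\bigoplus_{n\ge0}H^0(C,\cA_n)$. The Hilbert series $h_B(t)$ is a rational function whose only pole is at $t=1$. The order $\gamma$ of this pole satisfies
\[
\gamma\in\{d+1,d+3,d+5,\dots\}\qquad\text{and}\qquad\gamma\le2d.
\]
If $\gamma\le d+3$, which is automatic for $d\le4$, then
\begin{equation}\label{eq:hB}
h_B(t)=p+\frac{1-p}{(1-t)^d}+\frac{(\deg\cF)\,t}{(1-t)^{d+1}}+\frac{(\deg\cH)\,t(1+t)}{(1-t)^{d+3}}.
\end{equation}
Moreover, $\deg\cH=0$ if $\gamma=d+1$, and $\deg\cH>0$ if $\gamma=d+3$.
\end{thm}

\begin{proof}
Put $\kappa_j=\deg\cK_j$ and $\alpha_n=\deg\cA_n$. Then $\deg\cF=\kappa_d$ and $\deg\cH=\kappa_1-\kappa_d$. Lemma~\ref{lem:family}(2) gives \eqref{eq:recursion}, and Lemma~\ref{lem:family}(3) gives $\kappa_j+\kappa_{d-j}=\binom dj\kappa_d$.

The bundle $\cA_n$ is a quotient of $\cV^{\otimes n}$, and $H^1$ is right exact on a curve. So \eqref{eq:positive} implies that $H^1(C,\cA_n)=0$ for $n\ge1$. By Riemann--Roch,
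\[
h_B(t)=p+\frac{1-p}{(1-t)^d}+\alpha(t).
\]
Now apply Lemma~\ref{lem:numerical}(2). If $\beta=0$, then $\deg\cH=0$, and $\kappa_d=\kappa_1>0$ by \eqref{eq:positive}. So $\gamma=d+1$ and \eqref{eq:hB} holds.

Otherwise, $\gamma$ is the order of the pole of $\beta$, which has the stated values. If $\gamma=d+3$, the formula for $\beta$ gives \eqref{eq:hB} with $\deg\cH\ne0$. Since the coefficients of $h_B$ are nonnegative, $\deg\cH>0$.
\end{proof}

An $\SL(V)$-invariant $F$ of degree $e$ satisfies $F(g^{\otimes d}f)=\det(g)^eF(f)$. Evaluating it on a family therefore gives a section of $\cH^e$. If $\deg\cH=0$, such a section vanishes either everywhere or nowhere, and any two of the same degree are proportional. Thus a family over $C$ with two semistable fibers that have different images in $M_H$ must have $\gamma\ge d+3$. The same holds for a family with one semistable and one unstable fiber.

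\subsection{Families that are finite over their centers}

\begin{thm}\label{thm:PI}
Let $(\cV,\cF)$ be a family over a normal variety $Y$ with function field $K$. Suppose that the generic fiber $A$ is a finite module over its center. Then, in $\Pic(Y)\otimes\mathbb Q$,
\[
[\det\cK_j]=\binom{d-1}{j-1}[\det\cV]\qquad\text{for }1\le j\le d.
\]
In particular, $\cH$ is torsion.
\end{thm}

\begin{proof}
We first choose a basis of $A$. By the Artin--Tate lemma and graded Noether normalization, $A$ is finite over a central polynomial subring $S=K[z_1,\dots,z_d]$, with each $z_i$ homogeneous of positive degree. There are $d$ variables because $h_A(t)=(1-t)^{-d}$. In particular, $A$ is noetherian.

The local cohomology of $A$ at the irrelevant ideal is the same over $A$ and over $S$ \cite[Theorem 8.3]{AZ}. It vanishes in degrees less than $d$, since $\Ext^i_A(K,A)=0$ for $i<d$. So $A$ has depth $d$ over $S$ and is a free $S$-module. Choose a homogeneous basis $u_1=1,u_2,\dots,u_r$. The monomials $z^\mu u_b$ of degree $n$ form a $K$-basis $\mathcal B_n$ of $A_n$.

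Fix a $K$-basis $x_1,\dots,x_d$ of $A_1$, and write
\begin{equation}\label{eq:structure}
x_au_b=\sum_{\mu,e}c_{ab}^{\mu e}\,z^\mu u_e.
\end{equation}
Only finitely many coefficients $c_{ab}^{\mu e}\in K$ are nonzero. Choose a dense open set $U\subset Y$ with the following properties: the $x_a$ form a basis of $\cV|_U$, the bundles $\cK_j|_U$ are trivial, all $c_{ab}^{\mu e}$ are regular on $U$, and all $z_i$ and $u_b$ are sections of $\cA|_U$. Then the $\cO_U$-span of the monomials lies in $\cA|_U$. It contains $1$ and is stable under multiplication by the $x_a$. Hence $\mathcal B_n$ is a basis of $\cA_n|_U$ for every $n$.

Let $D_1,\dots,D_s$ be the prime divisors in $Y\setminus U$. The exterior product of the elements of $\mathcal B_n$ is a rational section of $\det\cA_n$. Its divisor has the form $\sum_i m_{i,n}D_i$. We claim that $m_{i,n}=O(n^d)$.

Let $\cO$ be the local ring at the generic point of $D_i$. It is a discrete valuation ring because $Y$ is normal; let $\pi$ be a uniformizer. Let $M_n$ be the $\cO$-span of $\mathcal B_n$, and let $L_n$ be the stalk of $\cA_n$. Since the $z_i$ are central, \eqref{eq:structure} gives a constant $c$, independent of $n$, such that $L_1M_n\subset\pi^{-c}M_{n+1}$. As $L_n=L_1^n$, we get $L_n\subset\pi^{-cn}M_n$. Conversely, each element of $\mathcal B_n$ is a product of at most $n$ elements of the finite set $\{z_1,\dots,z_d,u_2,\dots,u_r\}$. After increasing $c$, we get $M_n\subset\pi^{-cn}L_n$. Thus $|m_{i,n}|\le cnh_n$, which proves the claim.

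Let $W\subset\Cl(Y)\otimes\mathbb Q$ be the span of the classes $[D_i]$. It contains all the classes $[\det\cK_j]$ and $[\det\cA_n]$. For a linear form $\ell\colon W\to\mathbb Q$, put $\kappa_j=\ell([\det\cK_j])$ and $\alpha_n=\ell([\det\cA_n])$. Taking determinants in Lemma~\ref{lem:family}(2) gives \eqref{eq:recursion}, and the claim gives $\alpha_n=O(n^d)$. By Lemma~\ref{lem:numerical}(1), we have $\kappa_j=\binom{d-1}{j-1}\kappa_1$.

Since $\ell$ is arbitrary, the stated relations hold in $\Cl(Y)\otimes\mathbb Q$. They hold in $\Pic(Y)\otimes\mathbb Q$ because $\Pic Y$ embeds in $\Cl Y$ for normal $Y$. The case $j=d$ says that $\cH$ is torsion.
\end{proof}

\begin{cor}\label{cor:affine}
Keep the hypotheses of Theorem~\ref{thm:PI}, and let $H=\SL(V)$.
\begin{enumerate}
\item Suppose that $Y$ is complete and one closed fiber is semistable. Then all closed fibers are semistable, with the same image in $M_H$. If one of them is stable, then they are all isomorphic.
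\item If all fibers are semistable and the morphism $Y\to M_H$ has finite fibers, then $Y$ is quasi-affine.
\end{enumerate}
\end{cor}

\begin{proof}
Choose $N>0$ and a trivialization of $\cH^N$. Each invariant of degree divisible by $N$ then defines a regular function on $Y$. If $Y$ is complete, these functions are constant. This gives the first assertion of (1). The second follows from (G1), as in Corollary~\ref{cor:limits}(2).

For (2), the pullback of a suitable ample line bundle on $M_H$ is a positive power of $\cH$. Pullback along a quasi-finite separated morphism preserves ampleness. So $\cO_Y$ is ample, which means that $Y$ is quasi-affine.
\end{proof}

\section{Some examples}\label{sec:examples}

In this section $\kk=\mathbb C$, and we omit tensor signs.

\subsection{Limits}

\begin{ex}[Two nonisomorphic regular limits]
Let $f=xy-(1+\pi)yx$, and define $g$ by $x\mapsto x+\pi^{-1}y$ and $y\mapsto y$. Then
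\[
f'=g^{\otimes2}f=xy-(1+\pi)yx-y^2.
\]
The two limits are the polynomial ring and the Jordan plane. Here $\det g=1$, and the Jordan plane has a filtration with commutative associated graded algebra, as Corollary~\ref{cor:limits}(3) predicts. So stability cannot be weakened to polystability in Corollary~\ref{cor:limits}(2).
\end{ex}

\begin{ex}[The Gorenstein condition is needed]
Let $f=xy-yx$, $g_1=\diag(1,\pi)$ and $g_2=\id$. Then $(g_1\otimes g_2)f=xy-\pi yx$. Its limit defines $\kk\langle x,y\rangle/(xy)$, which is Koszul with Hilbert series $(1-t)^{-2}$ but is not AS-regular. The product $\det g_1\det g_2=\pi$ is not a unit.
\end{ex}

\begin{ex}[The Hilbert series is needed]
The algebra $\kk\langle x_1,x_2,x_3\rangle/(x_1^2+x_2^2+x_3^2)$ is Koszul and AS-regular of dimension two, with infinite GK dimension \cite{Zh98}. Adjoining a central variable $z$ gives a Koszul AS-regular algebra of dimension three on four generators. Its superpotential is
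\[
f=\sum_{i=1}^3\,(x_ix_iz-x_izx_i+zx_ix_i).
\]
The map $g=\diag(\pi,\pi,\pi,\pi^{-2})$ fixes $f$ and has determinant $\pi$. So the analogs of Theorem~\ref{thm:unit} and Corollary~\ref{cor:hdet} fail. Moreover, $f$ is unstable, because $\diag(t^{-1},t^{-1},t^{-1},t^3)$ multiplies it by $t$. By \cite[Theorem C]{HNVVW}, this algebra is quantum-symmetrically equivalent to the polynomial ring in three variables. Hence neither semistability nor the conclusion of Theorem~\ref{thm:unit} is invariant under that equivalence.
\end{ex}

\subsection{Families of Sklyanin algebras}

Consider the superpotentials
\[
f_{a,b,c}=a(xyz+yzx+zxy)+b(xzy+zyx+yxz)+c(x^3+y^3+z^3).
\]
They are regular except at twelve points of $\mathbb P^2$: the three coordinate points, and the nine points with $a^3=b^3=c^3$ \cite{ATV}.

\begin{ex}[A complete family]
A line that avoids the twelve points gives a family over $\mathbb P^1$ with $\cV=\cO(1)^{\oplus3}$ and $\cF=\cO(2)$. Thus $\deg\cH=1$, and \eqref{eq:hB} gives
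\[
h_B(t)=\frac1{(1-t)^3}+\frac{2t}{(1-t)^4}+\frac{t(1+t)}{(1-t)^6}=\frac{1+t^3}{(1-t)^6}.
\]
So the value $\gamma=d+3$ occurs. This family also shows that finiteness over the center cannot be dropped from Theorem~\ref{thm:PI}.
\end{ex}

\begin{ex}[A family of orders]
On the line $a=b$, the regular algebras are graded Clifford algebras, which are finite over their centers. The height bundle is $\cO(1)$, so Theorem~\ref{thm:PI} forces this line to meet the nonregular locus. It does so at the four zeros of $a(a^3-c^3)$. This form trivializes $\cH^4$ on the complement.
\end{ex}

\end{document}
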